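\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\He}{{\mathrm{\scriptscriptstyle H}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\detp}{\operatorname{det}_{+}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
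\DeclareMathOperator{\KL}{KL}

\title{Exact Minimax Optimality of SDP for Phase Synchronization\\ on General Graphs, and Its Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider phase synchronization with Gaussian noise on an arbitrary connected graph with $n$ vertices. Let $L$ be the Fisher information Laplacian, $R$ its largest effective resistance, and $\tau$ the ratio of the largest to the average eigenvalue of $L^\dagger$. For $R\le1$, we prove that the SDP relaxation of the MLE has risk at most $(1+CR+C\tau e^{-c/R})\Tr(L^\dagger)/n$. The SDP is therefore minimax, with the sharp constant, whenever $R\to0$ and $R\log\tau$ stays below a small constant. The second condition cannot be improved except for the value of this constant: there are graphs with $R\to0$ and $R\log\tau=O(1)$ on which the minimax risk vanishes while every SDP solution is asymptotically uncorrelated with the truth. For Erd\H{o}s--R\'enyi graphs, we remove the assumption $np/\log n\to\infty$ from the theorem of Gao and Zhang. The error bound $(1+o(1))\frac{\sigma^2}{2np}$ holds as soon as $\sigma^2=o(np)$ and isolated vertices are negligible.
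\end{abstract}

\section{Introduction}

In phase synchronization \cite{singer}, unknown numbers $z_1^*,\dots,z_n^*\in\mathbb{C}_1=\{x\in\mathbb{C}:|x|=1\}$ are to be recovered from measurements
\begin{equation}\label{eq:model}
Y_{jk}=z_j^*\bar z_k^*+\sigma_{jk}W_{jk},\qquad (j,k)\in E,
\end{equation}
taken along the edges of a graph $G=([n],E)$. The $W_{jk}$ are independent standard complex Gaussian variables, and the noise levels $\sigma_{jk}>0$ are known up to a common factor. The global phase is not identifiable, so the loss is
\[
\ell(\wh z,z)=\min_{a\in\mathbb{C}_1}\frac1n\sum_{j=1}^n|\wh z_j-az_j|^2 .
\]
Put $w_{jk}=2/\sigma_{jk}^2$. The semidefinite programming (SDP) relaxation of the maximum likelihood estimator (MLE) is
\begin{equation}\label{eq:sdp}
\max_{Z\in\cC}\cF(Z),\qquad \cF(Z)=\sum_{(j,k)\in E}w_{jk}\re(\bar Y_{jk}Z_{jk}),
\end{equation}
where $\cC$ is the set of Hermitian positive semidefinite $n\times n$ matrices with unit diagonal. A maximizer $\wh Z$ is rounded to $\wh z_j=u_j/|u_j|$, where $u$ is a leading eigenvector of $\wh Z$. If $u_j=0$, any value in $\mathbb{C}_1$ may be used.

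The closest earlier result is due to Gao and Zhang \cite{gz22}. They take $\sigma_{jk}=\sigma$ and an Erd\H{o}s--R\'enyi graph with edge probability $p$. Under the conditions
\begin{equation}\label{eq:gz}
\frac{np}{\sigma^2}\to\infty\qquad\text{and}\qquad\frac{np}{\log n}\to\infty,
\end{equation}
they show that $\ell(\wh z,z^*)\le(1+o(1))\frac{\sigma^2}{2np}$ with high probability, matching their minimax lower bound \cite{gz21}. Zhang \cite{z24} proved the corresponding result for the spectral method. On the complete graph, the SDP coincides with the MLE when $\sigma^2$ is below a small multiple of $n/\log n$ \cite{bbs,zb}, and it remains exponentially close to the MLE at higher noise \cite{z25}. The regime $\sigma^2\asymp n$ is studied in \cite{jmr} by methods of statistical physics. For general graphs, the Cram\'er--Rao bound is given by the pseudoinverse of the Laplacian \cite{bsab}. Upper bounds for general graphs and related models appear in \cite{fkm,mb,gmz}. They compare a norm of the noise with a spectral gap and do not identify the leading constant of the risk.

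In this paper we ask for which graphs the SDP is exactly minimax. Let $G$ be connected, and let $b_{jk}\in\mathbb{R}^n$ have entry $1$ at $j$, entry $-1$ at $k$, and zeros elsewhere, with $b_{jj}=0$. The Fisher information of the angles is the Laplacian $L=\sum_{(j,k)\in E}w_{jk}b_{jk}b_{jk}^\T$, and the effective resistance between $j$ and $k$ is $R_{jk}=b_{jk}^\T L^\dagger b_{jk}$. Define
\begin{equation}\label{eq:par}
r=\frac{\Tr(L^\dagger)}{n}=\frac1{2n^2}\sum_{j,k}R_{jk},\qquad R=\max_{j,k}R_{jk},\qquad \tau=\frac{\opnorm{L^\dagger}}{r}\in[1,n].
\end{equation}
Under (\ref{eq:gz}), we have $r\sim\frac{\sigma^2}{2np}$, $R\sim\frac{\sigma^2}{np}$ and $\tau\to1$. The natural conjecture is thus that the SDP has risk $(1+o(1))r$ on every graph with $R\to0$. This conjecture is false, but it becomes true under a logarithmic condition on $\tau$.

\begin{thm}\label{thm:intro}
There are absolute constants $c_0,C_0,C>0$ with the following properties.
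\begin{enumerate}
\item For every connected graph and all noise levels such that $R\le1$ and $R\log\tau\le c_0$,
\[
\E\,\frac1{n^2}\fnorm{\wh Z-z^*z^{*\He}}^2\le(1+CR)\,2r,\qquad \E\,\ell(\wh z,z^*)\le(1+CR)\,r .
\]
The two minimax risks are at least $2r/(1+2R)$ and $r/(1+2R)$.
\item There is a sequence of graphs, each with a common noise level, such that $R\to0$, $R\log\tau\le C_0$ and the minimax risk tends to zero, but $\ell(\wh z,z^*)\ge\frac12-o(1)$ with probability tending to one.
\end{enumerate}
\end{thm}

The first part assumes nothing about degrees, and its conditions involve no factor of $\log n$. On $d$-regular expanders, for example, it gives exact minimax optimality whenever $\sigma^2=o(d)$, even for $d=3$. It also allows $\tau$ to be exponentially large in $1/R$.

Our results also strengthen \cite{gz22} in its own setting. Theorem \ref{thm:er} replaces $np/\log n\to\infty$ by $e^{-np}=o\big(\frac{\sigma^2}{np}+\frac1n\big)$, which for fixed $\sigma$ means only $np\to\infty$. Under (\ref{eq:gz}), the relative error $O\big((\frac{\sigma^2+\log n}{np})^{1/4}\big)$ of \cite{gz22} improves to $O\big(\frac{\sigma^2}{np}+(\frac{\log n}{np})^{1/2}\big)$.

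The proof in \cite{gz22} shows that a lifted power iteration contracts in one step, which needs a nearly perfect expander. We instead construct a rank-one matrix around which $\cF$ decreases quadratically on all of $\cC$, up to an exponentially small additive error. Two estimates drive the argument. The first bounds the expected determinant in a Kac--Rice formula, and shows that the noise seen from this rank-one matrix is no worse than Gaussian. The second bounds a Gaussian supremum over $\cC$ by regularizing it with the Bose--Einstein entropy.

Several ingredients have precedents. We take the loss function for Gram vectors from \cite{gz22}. A Lipschitz surrogate for the MLE is used on the complete graph in \cite{z25}. Kac--Rice computations for elastic systems in a random potential appear in \cite{flrt,bbm}. Gaussian matrix series tilted by determinants are studied by interpolation in \cite{as}, and the Bose--Einstein entropy is proposed as a regularizer for solving SDPs in \cite{mlw}. The counterexample was suggested by the canted and spiral states of frustrated magnets \cite{villain,ss}.

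\paragraph{Paper Organization.} Section \ref{sec:main} gives the risk bounds for general graphs. Section \ref{sec:imp} treats sparse random graphs and the MLE. Section \ref{sec:fail} presents the counterexample, and Section \ref{sec:pf} contains the proofs.

\paragraph{Notation.} Edges are written $e=(j,k)$ with $j<k$, and $Y_{kj}=\bar Y_{jk}$. We put $\nabla_ef=f_j-f_k$ and define $D\in\mathbb{R}^{E\times n}$ by $(Df)_e=\sqrt{w_e}\nabla_ef$, so that $L=D^\T D$. The all-ones vector is $\one$. Negative powers of Laplacians are taken on $\one^\perp$. We write $f[x,y]=\frac{f(x)-f(y)}{x-y}$ and $f[x,x]=f'(x)$. For a symmetric matrix $A$, let $\detp(A)=\det(A)$ if $A\succeq0$ and $\detp(A)=0$ otherwise. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{Main Results}\label{sec:main}

\subsection{Problem Settings}

In this section $G$ is a fixed connected graph with $n\ge2$. Every $Z\in\cC$ can be written as $Z=V^\He V$ with unit columns $V_1,\dots,V_n\in\mathbb{C}^n$. As in \cite{gz22}, let
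\[
\ell(V,z)=\min_{a\in\mathbb{C}^n:\|a\|=1}\frac1n\sum_{j=1}^n\|V_j-\bar z_ja\|^2 .
\]
To handle all losses at once, for $\wh Z=\wh V^\He\wh V\in\cC$ with rounding $\wh z$ we put
\[
\ell_{\max}(\wh Z,z)=\max\Big\{\ell(\wh V,z),\ \frac1{2n^2}\fnorm{\wh Z-zz^\He}^2,\ \ell(\wh z,z)\Big\}.
\]
Our benchmark is a minimax form of the Cram\'er--Rao bound of \cite{bsab}. Like the lower bound of \cite{gz21}, it follows from a standard van Trees argument, which we include for completeness.

\begin{thm}\label{thm:lower}
For every connected graph and all noise levels,
\[
\inf_{\wh z\in\mathbb{C}_1^n}\sup_{z\in\mathbb{C}_1^n}\E_z\,\ell(\wh z,z)\ \ge\ \inf_{\wh Z}\sup_{z\in\mathbb{C}_1^n}\E_z\,\frac1{2n^2}\fnorm{\wh Z-zz^\He}^2\ \ge\ \frac{r}{1+2R}.
\]
\end{thm}

\subsection{A Quadratic Growth Lemma}

For $y\in\mathbb{C}_1^n$ and $Z=V^\He V\in\cC$, we measure the distance from $Z$ to $yy^\He$ by the energy
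\[
\cE_y(Z)=\sum_{(j,k)\in E}w_{jk}\big(1-\re(\bar y_jZ_{jk}y_k)\big)=\frac12\sum_{(j,k)\in E}w_{jk}\|y_jV_j-y_kV_k\|^2 .
\]

\begin{lemma}\label{lem:key}
Assume $R\le1$. On an extension of the probability space, there are random vectors $\theta,\theta^\circ\in\mathbb{R}^n$ and a random variable $\Xi\ge0$ with $\E\,\Xi\le Cne^{-c/R}$ such that the following hold with $y_j=z_j^*e^{i\theta_j}$.
\begin{enumerate}
\item For all $Z\in\cC$, we have $\cF(Z)\le\cF(yy^\He)-\frac18\cE_y(Z)+\Xi$.
\item We have $\|\theta-\theta^\circ\|^2\le\opnorm{L^\dagger}\,\Xi$.
\item The vector $\theta^\circ$ is a $2\opnorm{L^\dagger}^{1/2}$-Lipschitz function of a standard Gaussian vector, and $\E\,\theta^\circ\theta^{\circ\T}\preceq(1+12R)L^\dagger$.
\end{enumerate}
\end{lemma}

The vector $\theta^\circ$ carries the statistical error, and its covariance matches the Cram\'er--Rao bound. The variable $\Xi$ accounts for the rare places where the noise is large enough to destroy tightness. The lemma has no condition on $\tau$. That parameter enters only when energy is converted into squared error.

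\subsection{Statistical Optimality of SDP}

Any solution of (\ref{eq:sdp}) satisfies $\cF(\wh Z)\ge\cF(yy^\He)$, so Lemma \ref{lem:key} gives $\cE_y(\wh Z)\le8\Xi$. This leads to our main upper bound.

\begin{thm}\label{thm:main}
Assume $R\le1$, and let $\wh Z$ be any maximizer of (\ref{eq:sdp}). Then
\[
\E\,\ell_{\max}(\wh Z,z^*)\le\big(1+CR+C\tau e^{-c/R}\big)\,r .
\]
Moreover, for every $t>0$, with probability at least $1-e^{-t}-Ce^{-c/R}$,
\begin{equation}\label{eq:tail}
\ell_{\max}(\wh Z,z^*)\le\Big(1+6R+\sqrt{8\tau t/n}+C\sqrt\tau\,e^{-c/R}\Big)^2r .
\end{equation}
\end{thm}

If $R\log\tau\le c/2$, then $\tau e^{-c/R}\le e^{-c/(2R)}\le2R/c$. Hence Theorems \ref{thm:lower} and \ref{thm:main} prove the first part of Theorem \ref{thm:intro}.

\section{Implications on Random Graphs and MLE}\label{sec:imp}

Let $\sigma_{jk}=\sigma$, and let each pair be an edge independently with probability $p$. Suppose first that (\ref{eq:gz}) holds. With probability at least $1-n^{-10}$, all nonzero eigenvalues of $L$ equal $\big(1+O(\sqrt{\log n/(np)})\big)\frac{2np}{\sigma^2}$, by \cite[Lemma 5.1]{gz22}. Since $R\le2\opnorm{L^\dagger}$, the bound (\ref{eq:tail}) with $t=10\log n$ gives
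\[
\ell_{\max}(\wh Z,z^*)\le\Big(1+C\frac{\sigma^2}{np}+C\sqrt{\frac{\log n}{np}}\Big)\frac{\sigma^2}{2np}
\]
with probability at least $1-2n^{-10}-Ce^{-cnp/\sigma^2}$. This contains Theorem 1.1 of \cite{gz22}.

A sparser graph has vertices of low degree and may be disconnected. Because Lemma \ref{lem:key} covers every feasible matrix, we can apply it to a well-connected core and treat the other edges as a perturbation. The SDP itself is run on the whole graph, without trimming.

\begin{thm}\label{thm:er}
Assume that, as $n\to\infty$,
\begin{equation}\label{eq:er}
\frac{np}{\sigma^2}\to\infty\qquad\text{and}\qquad e^{-np}=o\Big(\frac{\sigma^2}{np}+\frac1n\Big).
\end{equation}
Then there is $\delta=o(1)$ such that, with probability tending to one, every maximizer of (\ref{eq:sdp}) satisfies
\[
\frac1{n^2}\fnorm{\wh Z-z^*z^{*\He}}^2\le(1+\delta)\frac{\sigma^2}{np},\qquad \ell(\wh z,z^*)\le(1+\delta)\frac{\sigma^2}{2np}.
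\]
\end{thm}

In a sparse random graph, a fraction of about $e^{-np}$ of the vertices are isolated, and no method can estimate their phases. The second condition in (\ref{eq:er}) says that these vertices are either absent or negligible compared with the target error. It holds for every $\sigma$ when $np-\log n\to\infty$.

The proofs use only the inequality $\cF(\wh Z)\ge\cF(yy^\He)$. They therefore cover the MLE $\wh z^{\rm MLE}$ and the global maximizers of Burer--Monteiro factorizations.

\begin{cor}\label{cor:mle}
For any $k\ge1$, Theorems \ref{thm:main} and \ref{thm:er} hold for any maximizer $\wh Z=\wh V^\He\wh V$ of $\cF$ over the matrices in $\cC$ of rank at most $k$. On a connected graph with $R\le1$, we also have $\E\,\ell(\wh V,\wh z^{\rm MLE})\le C\opnorm{L^\dagger}e^{-c/R}$.
\end{cor}

The last bound extends the exponential closeness proved in \cite{z25} from the complete graph to general graphs, though without the explicit constant in the exponent obtained there.

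\section{Breakdown of SDP}\label{sec:fail}

We now show that the term $\tau e^{-c/R}$ in Theorem \ref{thm:main} cannot be removed. Take vertices $0,1,\dots,N+1$, called hubs. For each $l\in[N]$, attach $M$ disjoint copies of a \emph{cell} with five new vertices:
\begin{itemize}
\item one vertex adjacent to the hubs $l-1$ and $l$;
\item one vertex adjacent to the hubs $l$ and $l+1$;
\item a triangle, each of whose vertices is adjacent to the hubs $l-1$ and $l+1$.
\end{itemize}
The resulting graph has $n=N+2+5NM$ vertices. Give every edge the noise level $\sigma$.

\begin{thm}\label{thm:fail}
For all sufficiently small $\sigma$, one can choose $N$ and $M$ so that $R\le2\sigma^2$, $R\log\tau\le R\log n\le C$, and the minimax risk under $\ell$ is at most $C\sigma^2$, while the following holds. With probability tending to one as $\sigma\to0$, every maximizer $\wh Z=\wh V^\He\wh V$ of (\ref{eq:sdp}) satisfies
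\[
\ell(\wh V,z^*)\ge2-o(1),\qquad \frac1{n^2}\fnorm{\wh Z-z^*z^{*\He}}^2\ge1-o(1),\qquad \ell(\wh z,z^*)\ge\frac12-o(1).
\]
\end{thm}

This proves the second part of Theorem \ref{thm:intro}. Note that $2$ is the largest possible value of $\ell(\wh V,z^*)$. The mechanism is as follows. In a fraction $e^{-O(1/\sigma^2)}$ of the triangles, the noise makes the local solution have rank greater than one. Such a triangle gains linearly when its two hubs separate, while the other edges lose only quadratically. Consecutive hubs then settle at an exponentially small angle from each other along a great circle, and on a long chain these angles accumulate.

Theorem \ref{thm:fail} shows that our condition is sharp in terms of $R$ and $\tau$, up to a constant that we do not determine. It does not say that the SDP fails on every graph with large $R\log\tau$. For example, on the three-dimensional grid our results give exact minimax optimality for $\sigma^2\le c/\log n$, and they do not decide the case of a small fixed $\sigma$.

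\section{Proofs}\label{sec:pf}

Conjugation by $\diag(z^*)$ preserves the law of the noise, the set $\cC$ and the losses. We therefore take $z^*=\one$ whenever we analyze the SDP. We will use the identity $\sum_{e\in E}w_eR_e=\Tr(LL^\dagger)=n-1$. We will also use the bound $L^\dagger_{jj}\le R$, which follows by applying the convex function $x\mapsto x^\T L^\dagger x$ to $\frac1n\sum_kb_{jk}$.

\subsection{Some Auxiliary Lemmas}

\begin{lemma}\label{lem:loss}
Let $\wh Z=V^\He V\in\cC$ and $y,z\in\mathbb{C}_1^n$. Then
\begin{gather}
\ell(V,y)=2-2\Big\|\frac1n\sum_jy_jV_j\Big\|\le\frac2n\min_{b\in\mathbb{C}^n}\sum_j\|y_jV_j-b\|^2,\label{eq:loss1}\\
\ell_{\max}(\wh Z,z)^{1/2}\le\ell(y,z)^{1/2}+8\,\ell(V,y)^{1/2}.\label{eq:loss2}
\end{gather}
\end{lemma}

\begin{proof}
Let $m=\frac1n\sum_jy_jV_j$. Expanding the squares gives the equality in (\ref{eq:loss1}) and shows that the minimum over $b$ is $n(1-\|m\|^2)\ge n(1-\|m\|)$. Since $|\wh Z_{jk}-y_j\bar y_k|^2\le2-2\re(\bar y_j\wh Z_{jk}y_k)$, we also have, as in \cite[Lemma 5.6]{gz22},
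\begin{equation}\label{eq:loss3}
\frac1{2n^2}\fnorm{\wh Z-yy^\He}^2\le1-\|m\|^2\le\ell(V,y).
\end{equation}
Let $u$ be a unit leading eigenvector of $\wh Z$. The Davis--Kahan theorem \cite{yws} bounds the sine of the angle between $u$ and $y$ by $2\fnorm{\wh Z-yy^\He}/n$. Hence $\frac1n\|\sqrt nu-ay\|^2\le16\,\ell(V,y)$ for some $a\in\mathbb{C}_1$. As $|\wh z_j-ay_j|\le2|\sqrt nu_j-ay_j|$, we get $\ell(\wh z,y)\le64\,\ell(V,y)$. Now (\ref{eq:loss2}) follows from the triangle inequality for $\ell^{1/2}$ and from (\ref{eq:loss3}) with $z$ in place of $y$.
\end{proof}

Besides Gaussian concentration and the Gaussian Poincar\'e inequality, we need three known facts.

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^m$, let $g\sim\gamma$, and let $\Phi:\mathbb{R}^m\to\mathbb{R}$ be convex. Let $\nu$ be a probability measure whose density with respect to $\gamma$ is log-concave.
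\begin{enumerate}
\item (Harg\'e \cite{harge}.) If $x\sim\nu$, then $\E\Phi(x-\E x)\le\E\Phi(g)$.
\item (Talagrand's inequality \cite{tal,bl}.) For any probability measure $P$, there is a coupling of $x\sim P$ and $x^\circ\sim\nu$ with $\E\|x-x^\circ\|^2\le2\KL(P\|\nu)$.
\item (Maurey--Pisier \cite{pisier}.) If $F:\mathbb{R}^m\to\mathbb{R}^m$ is $C^1$ and $\kappa$-Lipschitz with $\E F(g)=0$, then $\E\Phi(F(g))\le\E\Phi(tg)$ for all $t\ge\pi\kappa/2$.
\end{enumerate}
\end{lemma}

The third fact is usually stated as $\E\Phi(F(g))\le\E\Phi(\frac\pi2F'(g)g')$, with $g'$ an independent copy of $g$. The form above follows by Jensen's inequality, because given $g$ the vector $\frac\pi2F'(g)g'$ is Gaussian with covariance at most $t^2I$.

The next two lemmas are the main estimates. Both use the Daleckii--Krein formula: in an eigenbasis of $A$, the derivative of $f(A)$ in the direction $B$ has entries $f[\lambda_\alpha,\lambda_\beta]B_{\alpha\beta}$.

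\begin{lemma}\label{lem:det}
Let $a_e\in\mathbb{R}^d$ be finitely many vectors with $\sum_e\|a_e\|^2a_ea_e^\T\preceq vI$, and let $\xi_e$ be independent standard Gaussian variables. Then
\[
\log\E\detp\Big(I+\sum_e\xi_ea_ea_e^\T\Big)\le4vd\,e^{-1/(8v)} .
\]
\end{lemma}

\begin{proof}
For $t\in(0,1]$, let $A=I+t\sum_e\xi_ea_ea_e^\T$ and $\cZ(t)=\E\detp(A)>0$. The function $\detp$ is locally Lipschitz with a polynomially growing gradient, and $A$ is almost surely invertible. Hence
\[
t\cZ'(t)=\E\big[\detp(A)\Tr((A-I)A^{-1})\big].
\]
All integrands below vanish unless $A\succ0$. Put $\kappa=1/(4t^2v)$ and split $1/x=f(x)+h(x)$, where
\[
f(x)=\frac{1-e^{-\kappa x}}x,\qquad h(x)=\frac{e^{-\kappa x}}x .
\]
The function $f$ is smooth, and it is bounded and Lipschitz on $[0,\infty)$. Let $(\lambda_\alpha,\phi_\alpha)$ be orthonormal eigenpairs of $A$, and set $\pi_{\alpha\beta}=t^2\sum_e(a_e^\T\phi_\alpha)^2(a_e^\T\phi_\beta)^2$. This array is symmetric and nonnegative, and $\sum_\beta\pi_{\alpha\beta}\le t^2v$. Gaussian integration by parts gives
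\[
\E\big[\detp(A)\Tr((A-I)f(A))\big]=t\sum_e\E\,\partial_{\xi_e}\big[\detp(A)\,a_e^\T f(A)a_e\big]
=\E\Big[\detp(A)\sum_{\alpha,\beta}\pi_{\alpha\beta}k(\lambda_\alpha,\lambda_\beta)\Big],
\]
where, for $x,y>0$,
\[
k(x,y)=\frac{f(x)}{2y}+\frac{f(y)}{2x}+f[x,y]=\frac12\Big(\frac1x+\frac1y\Big)\frac{e^{-\kappa x}-e^{-\kappa y}}{y-x}\le\kappa\big(h(x)+h(y)\big).
\]
The double sum is thus at most $2\kappa t^2v\sum_\alpha h(\lambda_\alpha)=\frac12\sum_\alpha h(\lambda_\alpha)$. Adding the contribution of $h$, we obtain
\[
t\cZ'(t)\le\E\Big[\detp(A)\sum_\alpha\big(\lambda_\alpha-\tfrac12\big)h(\lambda_\alpha)\Big]\le d\,e^{-\kappa/2}\cZ(t).
\]
Since $\cZ(0)=1$, it follows that $\log\cZ(1)\le d\int_0^1t^{-3}e^{-1/(8vt^2)}\,dt=4vd\,e^{-1/(8v)}$.
\end{proof}

For $Z\in\cC$, write $\cE(Z)=\cE_{\one}(Z)=\frac12\Tr(LZ)$, and define $x(Z),x'(Z)\in\mathbb{R}^E$ by
\[
x(Z)_e=\sqrt{w_e}\,(1-\re Z_{jk}),\qquad x'(Z)_e=\sqrt{w_e}\,\im Z_{jk}.
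\]
Since $|Z_{jk}|\le1$, we have $x(Z)\ge0$ entrywise and
\begin{equation}\label{eq:xx}
\|x(Z)\|^2+\|x'(Z)\|^2\le2\cE(Z).
\end{equation}
Let $Q$ be the orthogonal projection of $\mathbb{R}^E$ onto $\ker D^\T$. For $g\in\mathbb{R}^E$, put
\[
\Psi_1(g)=\max_{Z\in\cC}\Big\{-g^\T x(Z)-\frac18\cE(Z)\Big\},\qquad \Psi_2(g)=\max_{Z\in\cC}\Big\{g^\T Qx'(Z)-\frac18\cE(Z)\Big\}.
\]
Both functions are convex and nonnegative, and $\Psi_1$ is nonincreasing in each coordinate.

\begin{lemma}\label{lem:bose}
If $R\le1$ and $g$ is standard Gaussian, then $\E\Psi_1(g)+\E\Psi_2(5g)\le Cne^{-c/R}$.
\end{lemma}

\begin{proof}
We first put the two quantities in a common form. We have $-2g^\T x(Z)=\Tr(XZ)$ for $X=-\sum_eg_e\sqrt{w_e}b_eb_e^\T$. We have $2g^\T Qx'(Z)=\Tr(XZ)$ for the matrix with $X_{jk}=-X_{kj}=i\sqrt{w_e}(Qg)_e$ on edges and zeros elsewhere. In both cases $X=\sum_eg_eA_e$ with fixed Hermitian matrices $A_e$ such that $A_e\one=0$, and for all $f,h\in\mathbb{C}^n$,
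\begin{equation}\label{eq:var}
\sum_e|f^\He A_eh|^2\le2\sum_{e=(j,k)}w_e\big(|f_j|^2+|f_k|^2\big)|\nabla_eh|^2 .
\end{equation}
In the first case this is immediate. In the second, use the identity
\[
\bar f_jh_k-\bar f_kh_j=\nabla_e(\bar fh)-(\bar f_j+\bar f_k)\nabla_eh .
\]
The gradient term drops out of $f^\He Xh$ because $QD=0$, and (\ref{eq:var}) follows because $Q$ is a contraction.

Let $P$ be the projection onto $\one^\perp$. Replacing $Z$ by $N=PZP$ changes neither $\Tr(XZ)$ nor $\Tr(LZ)$. As $N$ is the Gram matrix of the centered vectors $V_j$, it lies in the compact convex set
\[
\mathcal K=\{N\succeq0:\ N\one=0,\ N_{jj}\le4\text{ for all }j\}.
\]
With $s=1/40$, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\max_{N\in\mathcal K}\big\{\Tr(XN)-s\Tr(LN)\big\}\le Cne^{-c/R}.
\end{equation}

Set $a=4/R$ and $\kappa=s/(32R)$, and define the Bose--Einstein entropy
\[
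\varphi(m)=\frac1\kappa\Big(m\log\Big(1+\frac am\Big)+a\log\Big(1+\frac ma\Big)\Big)\ge0,\qquad \varphi'(m)=\frac1\kappa\log\Big(1+\frac am\Big).
\]
View $M=L^{1/2}NL^{1/2}$ as an operator on $\one^\perp\subset\mathbb{C}^n$. Let $N=N(g)$ maximize
\begin{equation}\label{eq:reg}
\Tr(XN)-s\Tr M+\Tr\varphi(M)
\end{equation}
over $\mathcal K$. This objective is strongly concave on $\mathcal K$, so $N(g)$ is unique and Lipschitz in $g$. Moreover $M\succ0$, because $\varphi'(0+)=\infty$ and $P\in\mathcal K$.

Let $(m_\alpha,\phi_\alpha)$ be orthonormal eigenpairs of $M$. Put $u_\alpha=L^{-1/2}\phi_\alpha$ and $\omega_{\alpha\beta}=-1/\varphi'[m_\alpha,m_\beta]>0$. Adding the first-order optimality conditions at two points $g$ and $\wt g$ gives
\[
\Tr\big((\wt X-X)(\wt N-N)\big)\ge-\Tr\big((\varphi'(\wt M)-\varphi'(M))(\wt M-M)\big).
\]
Wherever $N$ is differentiable, this yields $\Tr(A_e\partial_eN)\ge\sum_{\alpha,\beta}|\phi_\alpha^\He(\partial_eM)\phi_\beta|^2/\omega_{\alpha\beta}$. The left side equals $\Tr(L^{-1/2}A_eL^{-1/2}\partial_eM)$, so the Cauchy--Schwarz inequality implies
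\begin{equation}\label{eq:cs}
\Tr(A_e\partial_eN)\le\sum_{\alpha,\beta}\omega_{\alpha\beta}|u_\alpha^\He A_eu_\beta|^2 .
\end{equation}
For $x>y>0$, the inequality $\log t\ge1-1/t$ gives
\[
\kappa\big(\varphi'(y)-\varphi'(x)\big)=\log\frac{x(y+a)}{y(x+a)}\ge\frac{a(x-y)}{x(y+a)} .
\]
Hence $\omega_{\alpha\beta}\le\kappa m_\beta(1+m_\alpha/a)+\kappa m_\alpha(1+m_\beta/a)$. We also have
\[
\sum_\alpha\Big(1+\frac{m_\alpha}a\Big)|u_{\alpha j}|^2=L^\dagger_{jj}+\frac{N_{jj}}a\le2R,\qquad \sum_ew_e|\nabla_eu_\beta|^2=1 .
\]
Summing (\ref{eq:cs}) over $e$, and using the symmetry in $\alpha,\beta$ together with (\ref{eq:var}), we find
\[
\sum_e\Tr(A_e\partial_eN)\le2\kappa\sum_{\alpha,\beta}\Big(1+\frac{m_\alpha}a\Big)m_\beta\sum_e|u_\alpha^\He A_eu_\beta|^2\le16\kappa R\Tr M=\frac s2\Tr M .
\]
By Gaussian integration by parts, $\E\Tr(XN)\le\frac s2\E\Tr M$. The expected maximum of (\ref{eq:reg}) is therefore at most $n\sup_{m\ge0}\{\varphi(m)-sm/2\}$. This supremum is attained at $m_*=a/(e^{\kappa s/2}-1)$, and it equals
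\[
\frac a\kappa\log\Big(1+\frac{m_*}a\Big)\le\frac{128/s}{e^{s^2/(64R)}-1}\le Ce^{-c/R}.
\]
Since $\varphi\ge0$, this proves (\ref{eq:goal}).
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Put $\zeta_e=\sqrt2W_e$. Its real and imaginary parts are independent standard Gaussian variables, and $w_eY_e=w_e+\sqrt{w_e}\zeta_e$. Let $U$ be the even function with $U(0)=U'(0)=0$ and $U''(x)=\cos(\min(|x|,1))$. Then $\frac12\le U''\le1$, and
\begin{equation}\label{eq:U}
1-U''(x)\le\frac{x^2}2,\qquad \cos x\ge\frac12-(|x|-1)_+,\qquad |U'(x)-\sin x|\le2(|x|-1)_+ .
\end{equation}
Below, $\gamma$ is the standard Gaussian measure on $\mathbb{R}^E$ and $g\sim\gamma$.

\paragraph{Step 1: A convex auxiliary problem.} For $\eta\in\mathbb{R}^E$, let $\Theta(\eta)$ be the unique minimizer of $\sum_ew_eU(\nabla_e\theta)-\eta^\T D\theta$ over real $\theta\in\one^\perp$. Define
\begin{gather*}
K(\eta)=\sum_ew_eU''(\nabla_e\Theta(\eta))\,b_eb_e^\T,\\
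J(\eta)_e=\eta_e-\sqrt{w_e}\,U'(\nabla_e\Theta(\eta)),\qquad \rho(\eta)_e=\sqrt{w_e}\,(|\nabla_e\Theta(\eta)|-1)_+ .
\end{gather*}
Then $L/2\preceq K\preceq L$, and the optimality condition reads $D^\T J(\eta)=0$. The maps $\Theta$ and $J$ are odd. By the implicit function theorem they are $C^1$, with $\Theta'=K^{-1}D^\T$. Consequently
\begin{equation}\label{eq:lip}
\opnorm{D\Theta'}\le2,\qquad \Theta'(\Theta')^\T=K^{-1}LK^{-1}\preceq4L^\dagger .
\end{equation}
In particular, $J$ is $3$-Lipschitz and $\rho$ is $2$-Lipschitz.

By (\ref{eq:lip}), $\nabla_e\Theta(g)$ is a centered, $2\sqrt{R_e}$-Lipschitz function of $g$. Its variance is at most $4R$, and $\Pb(|\nabla_e\Theta(g)|>t)\le2e^{-t^2/(8R_e)}$. Integrating this tail gives
\begin{equation}\label{eq:rho}
\E\|\rho(g)\|^2\le16\sum_ew_eR_e\,e^{-1/(8R)}\le16n\,e^{-1/(8R)} .
\end{equation}
Write $L^{-1/2}K(g)L^{-1/2}=I-T$ on $\one^\perp$. Then $0\preceq T\preceq I/2$, so $(I-T)^{-2}\preceq I+6T$. The variance bound and (\ref{eq:U}) give $\E T\preceq2RI$. By the Gaussian Poincar\'e inequality,
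\begin{equation}\label{eq:cov}
\E\,\Theta(g)\Theta(g)^\T\preceq\E\,K^{-1}LK^{-1}\preceq(1+12R)L^\dagger .
\end{equation}

\paragraph{Step 2: The vector $\theta$ and the rotated noise.} Let $\theta$ be a measurable choice of global maximizer, over real $\theta\in\one^\perp$, of
\[
\sum_e\Big(\sqrt{w_e}\,\re\big(\zeta_e\,e^{-i\nabla_e\theta}\big)-w_eU(\nabla_e\theta)\Big).
\]
A maximizer exists because this function tends to $-\infty$ at infinity. Define $\xi,\eta\in\mathbb{R}^E$ by $\xi_e+i\eta_e=\zeta_e\,e^{-i\nabla_e\theta}$. The first- and second-order conditions at $\theta$ are
\begin{equation}\label{eq:crit}
\theta=\Theta(\eta),\qquad K(\eta)+\sum_e\sqrt{w_e}\,\xi_eb_eb_e^\T\succeq0 .
\end{equation}
Thus $\zeta=\mathcal T(\xi,\eta)$, where $\mathcal T:\mathbb{R}^E\times\mathbb{R}^E\to\mathbb{C}^E$ is the $C^1$ map
\[
\mathcal T(\xi,\eta)_e=(\xi_e+i\eta_e)\,e^{i\nabla_e\Theta(\eta)} .
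\]
Up to a rotation in each coordinate, its differential is $(d\xi_e-\eta_e\nabla_e\Theta'd\eta,\ d\eta_e+\xi_e\nabla_e\Theta'd\eta)$. This is block triangular, so the Jacobian determinant of $\mathcal T$ is
\[
\det\big(I+\diag(\xi_e/\sqrt{w_e})\,DK^{-1}D^\T\big)=\det\Big(I+\sum_e\xi_ea_ea_e^\T\Big),\qquad a_e=w_e^{1/4}K(\eta)^{-1/2}b_e .
\]
Let $\Omega$ be the set of pairs $(\xi,\eta)$ that satisfy the matrix inequality in (\ref{eq:crit}), and put $\Delta(\xi,\eta)=\detp(I+\sum_e\xi_ea_ea_e^\T)$. The map $\mathcal T$ preserves the Euclidean norm, and hence the value of the Gaussian density. For every Borel function $F\ge0$, the area formula gives
\begin{equation}\label{eq:area}
\E F(\xi,\eta)\le\E\sum_{x\in\Omega\cap\mathcal T^{-1}(\zeta)}F(x)=\int F\Delta\;d(\gamma\otimes\gamma).
\end{equation}

\paragraph{Step 3: A coupling.} For every $\eta$,
\[
\sum_e\|a_e\|^2a_ea_e^\T=\sum_ew_e(b_e^\T K^{-1}b_e)\,K^{-1/2}b_eb_e^\T K^{-1/2}\preceq4RI .
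\]
Lemma \ref{lem:det} shows that $\cZ_\eta=\int\Delta(\xi,\eta)\gamma(d\xi)$ lies in $(0,e^B]$, where $B=16Rn\,e^{-1/(32R)}$. Define the probability measure $\nu_\eta(d\xi)=\Delta(\xi,\eta)\gamma(d\xi)/\cZ_\eta$. By (\ref{eq:area}), the law of $(\xi,\eta)$ has density at most $e^B$ with respect to $\gamma(d\eta)\nu_\eta(d\xi)$. The chain rule for relative entropy gives
\[
\KL(\mathrm{Law}(\eta)\|\gamma)+\E\,\KL(\mathrm{Law}(\xi\mid\eta)\|\nu_\eta)\le B .
\]
The function $\Delta(\cdot,\eta)$ is log-concave. We apply Talagrand's inequality to $\eta$, and conditionally on $\eta$ to $\xi$. This produces $\eta^\circ\sim\gamma$, and $\xi^\circ$ with conditional law $\nu_\eta$ given $\eta$, such that
\begin{equation}\label{eq:couple}
\E\|\eta-\eta^\circ\|^2+\E\|\xi-\xi^\circ\|^2\le2B .
\end{equation}

The function $\Delta(\cdot,\eta)$ is also nondecreasing in each coordinate, so $\E[\xi^\circ\mid\eta]\ge0$ entrywise. By the monotonicity of $\Psi_1$ and Harg\'e's inequality,
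\begin{equation}\label{eq:psi1}
\E\Psi_1(\xi^\circ)\le\E\Psi_1\big(\xi^\circ-\E[\xi^\circ\mid\eta]\big)\le\E\Psi_1(g).
\end{equation}
Since $J$ is odd and $3$-Lipschitz, the Maurey--Pisier inequality gives
\begin{equation}\label{eq:psi2}
\E\Psi_2(J(\eta^\circ))\le\E\Psi_2(5g).
\end{equation}

\paragraph{Step 4: Combining the bounds.} Let $y_j=e^{i\theta_j}$. Given $Z\in\cC$, define $\wt Z\in\cC$ by $\wt Z_{jk}=\bar y_jZ_{jk}y_k$. Write $x=x(\wt Z)$, $x'=x'(\wt Z)$ and $\cE=\cE(\wt Z)=\cE_y(Z)$. Because $w_eY_e\,e^{-i\nabla_e\theta}=w_e\,e^{-i\nabla_e\theta}+\sqrt{w_e}(\xi_e+i\eta_e)$, we have the identity
\[
\cF(Z)-\cF(yy^\He)=-\sum_e\big(\sqrt{w_e}\cos\nabla_e\theta+\xi_e\big)x_e+\sum_e\big(\eta_e-\sqrt{w_e}\sin\nabla_e\theta\big)x'_e .
\]
Using $\theta=\Theta(\eta)$, (\ref{eq:U}) and (\ref{eq:xx}), and then the Lipschitz bounds on $J$ and $\rho$, we obtain
\begin{align*}
\cF(Z)-\cF(yy^\He)&\le-\tfrac12\cE-\xi^\T x+J(\eta)^\T x'+3\|\rho(\eta)\|\sqrt{2\cE}\\
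&\le-\tfrac12\cE-\xi^{\circ\T}x+J(\eta^\circ)^\T x'+\delta\sqrt{2\cE},
\end{align*}
where $\delta=3\|\rho(\eta^\circ)\|+\|\xi-\xi^\circ\|+9\|\eta-\eta^\circ\|$. Now $QJ(\eta^\circ)=J(\eta^\circ)$ and $\delta\sqrt{2\cE}\le\cE/8+4\delta^2$. The first claim of the lemma therefore holds with
\[
\Xi=\Psi_1(\xi^\circ)+\Psi_2(J(\eta^\circ))+4\delta^2 .
\]
By (\ref{eq:rho}), (\ref{eq:couple})--(\ref{eq:psi2}) and Lemma \ref{lem:bose}, we have $\E\,\Xi\le Cne^{-c/R}$. Finally, set $\theta^\circ=\Theta(\eta^\circ)$. Then $\|D(\theta-\theta^\circ)\|^2\le4\|\eta-\eta^\circ\|^2\le\Xi$, which gives the second claim. The third claim follows from (\ref{eq:lip}) and (\ref{eq:cov}). \qed

\subsection{Proofs of Theorem \ref{thm:lower}, Theorem \ref{thm:main}, and Corollary \ref{cor:mle}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The first inequality is (\ref{eq:loss3}) for rank-one matrices. For the second, let $z_j=e^{i\vartheta_j}$ with $\vartheta$ uniform on the torus. Fix $j\ne k$, and put $u=z_j\bar z_k$, $m=\E[u\mid Y]$ and $\epsilon=\E|u-m|^2=1-\E|m|^2$. Let $h=L^\dagger b_{jk}$, so that $h_j-h_k=h^\T Lh=R_{jk}$. The score in the direction $h$ is $s=\sum_ew_e\im(Y_e\,e^{-i\nabla_e\vartheta})\nabla_eh$, and $\E s^2=R_{jk}$. Integration by parts on the torus gives $\E[\bar mus]=-iR_{jk}\E|m|^2$. Since $|\im(\bar mu)|\le|u-m|$, the Cauchy--Schwarz inequality yields $R_{jk}^2(1-\epsilon)^2\le\epsilon R_{jk}$. Hence $\epsilon\ge R_{jk}/(1+2R)$. Summing over $j,k$ and using (\ref{eq:par}) bounds the Bayes risk, and so the minimax risk, from below.
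\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:key} gives $\cE_y(\wh Z)\le8\Xi$. We have $\min_b\sum_j\|y_j\wh V_j-b\|^2\le2\opnorm{L^\dagger}\cE_y(\wh Z)$ and $\opnorm{L^\dagger}=\tau r$, so (\ref{eq:loss1}) implies
\begin{equation}\label{eq:close}
\ell(\wh V,y)\le32\,\tau r\,\Xi/n .
\end{equation}
Also $\ell(y,z^*)\le\|\theta\|^2/n$. By (\ref{eq:loss2}) and the second claim of Lemma \ref{lem:key},
\[
\ell_{\max}(\wh Z,z^*)^{1/2}\le\|\theta^\circ\|/\sqrt n+C\sqrt{\tau r\,\Xi/n}.
\]
We square this using $(a+b)^2\le(1+R)a^2+(1+R^{-1})b^2$ and take expectations. Since $\E\|\theta^\circ\|^2\le(1+12R)nr$, the first bound follows after decreasing $c$ to absorb the factor $R^{-1}$. For (\ref{eq:tail}), Gaussian concentration gives $\|\theta^\circ\|\le\sqrt{(1+12R)nr}+\sqrt{8\tau rt}$ with probability at least $1-e^{-t}$. Markov's inequality gives $\Xi\le ne^{-c/(2R)}$ with probability at least $1-Ce^{-c/(2R)}$.
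\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mle}]
The matrix $yy^\He$ is feasible for every $k\ge1$, and this is the only comparison used above and in the next subsection. In particular, (\ref{eq:close}) holds for both $\wh V$ and the MLE, with the same $y$. The last claim follows from the triangle inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:er}}

Write $d=np$ and $m=n\sigma^2/d$. Condition (\ref{eq:er}) implies $d\to\infty$ and $ne^{-d}=o(m+1)$. Let $S$ be the largest vertex set whose induced subgraph has minimum degree at least $d/2$, and let $L_S$ be the unweighted Laplacian of this subgraph. Let $E'$ be the set of edges with an endpoint outside $S$. For $k\in S$, let $d'_k$ be the number of neighbors of $k$ outside $S$. Finally, let $N_1$ be the number of vertices with no neighbor in $S$, and let $N_2$ be the sum of all degrees that exceed $10d$.

\paragraph{Step 1: Some high-probability events.} We show by standard arguments that, with probability tending to one, $S$ induces a connected graph and
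\begin{equation}\label{eq:core}
|S^c|+|E'|\le ne^{-cd},\quad \opnorm{L_S^\dagger}\le\frac Cd,\quad \Tr(L_S^\dagger)\le(1+o(1))\frac nd,\quad N_1+N_2=o(m).
\end{equation}
The following three events have probability tending to one.
\begin{itemize}
\item[(a)] Every set of $t\le n/100$ vertices spans at most $dt/8$ edges.
\item[(b)] Any two disjoint sets of size at least $n/100$ are joined by at least $cnd$ edges, and $|E|\le nd$.
\item[(c)] The set $T_0$ of vertices of degree less than $7d/8$ has size at most $ne^{-cd}$.
\end{itemize}
Indeed, the probability that (a) fails at size $t$ is at most $(en/t)^t(4et/n)^{dt/8}\le(4e^2\,9^{1-d/8})^t$. Event (b) follows from the Chernoff bound and a union bound over $3^n$ pairs of sets. Event (c) follows from the Chernoff and Markov inequalities.

Delete $T_0$, and then repeatedly delete a vertex with fewer than $d/2$ remaining neighbors. Each vertex deleted in the second stage has more than $3d/8$ edges to earlier deleted vertices. If $|T_0|+1$ such vertices were deleted, then together with $T_0$ they would violate (a). Hence $|S^c|\le2|T_0|\le2ne^{-cd}$. Next, $\E N_2\le nd\,\Pb(\mathrm{Bin}(n,p)\ge9d)\le ne^{-d}$ and $|E'|\le10d|S^c|+N_2$. This proves the first bound in (\ref{eq:core}), after decreasing $c$.

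Consider $T\subset S$ with $|T|\le|S|/2$. If $|T|\le n/100$, then by (a) the number of edges from $T$ to $S\setminus T$ is at least half the total degree of $T$ within $S$. Otherwise (b) applies. So the subgraph induced by $S$ has conductance at least $c$. Cheeger's inequality and the minimum degree $d/2$ give connectivity and the second bound.

For $k\in S$, the degree $\deg_Sk$ within $S$ satisfies $(\deg_Sk-d)^2\le2(\deg k-d)^2+2dd'_k$. Thus $\fnorm{L_S-dI}^2\le O_{\Pb}(nd)+2d|E'|=o_{\Pb}(nd^2)$. All but $o(n)$ eigenvalues of $L_S$ are therefore $(1+o(1))d$. The other nonzero eigenvalues are at least $cd$, and the third bound follows.

If $j$ has no neighbor in $S$, then $j\notin S$. In that case $S$ equals the corresponding set for the graph without $j$, and the latter set is independent of the edges at $j$. Hence
\[
\E\big[N_1\mathbb{I}\{|S^c|\le ne^{-cd}\}\big]\le n(1-p)^{n-ne^{-cd}}\le2ne^{-d}.
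\]
As $N_1+N_2$ is an integer, $\Pb(N_1+N_2>\epsilon m)\le o(1)+3ne^{-d}/\max(1,\epsilon m)\to0$ for every $\epsilon>0$. This completes the proof of (\ref{eq:core}). From now on we condition on such a graph.

\paragraph{Step 2: The energy of the solution.} Apply Lemma \ref{lem:key} to the subgraph induced by $S$. Its Fisher information is $L=wL_S$ with $w=2/\sigma^2$. Thus $R\le2\opnorm{L^\dagger}\le C\sigma^2/d\to0$, $\Tr(L^\dagger)\le(1+o(1))m/2$, and $\E\,\Xi\le Cne^{-cd/\sigma^2}$. Extend $\theta$ and $\theta^\circ$ by zero outside $S$, and put $y_j=e^{i\theta_j}$. The last two claims of the lemma and Gaussian concentration give
\[
n\ell(y,z^*)\le\|\theta\|^2\le(1+o_{\Pb}(1))\,m/2 .
\]
By Lemma \ref{lem:loss}, it remains to find $b$ with $\sum_{j=1}^n\|y_j\wh V_j-b\|^2=o_{\Pb}(m)$.

Let $\wt Z_{jk}=\bar y_j\wh Z_{jk}y_k$. An edge $(j,k)\in E'$ contributes to $\cF(\wh Z)-\cF(yy^\He)$ at most
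\[
-w(1-\re\wt Z_{jk})+w|Y_{jk}-y_j\bar y_k|\,|1-\wt Z_{jk}|\le-\frac w2(1-\re\wt Z_{jk})+w|Y_{jk}-y_j\bar y_k|^2 .
\]
The edges inside $S$ are covered by Lemma \ref{lem:key}, applied to the submatrix of $\wh Z$ indexed by $S$. Since $\cF(\wh Z)\ge\cF(yy^\He)$, we get
\[
\Gamma:=\sum_{(j,k)\in E}\|y_j\wh V_j-y_k\wh V_k\|^2\le C\Big(\sigma^2\Xi+\sigma^2\sum_{e\in E'}|W_e|^2+\sum_{k\in S}d'_k|y_k-1|^2\Big).
\]
The last sum is at most $4N_2+2\sum_kd'_k(\theta_k^\circ)^2+20d\|\theta-\theta^\circ\|^2$. Here $\E(\theta_k^\circ)^2\le C\sigma^2/d$ and $d\|\theta-\theta^\circ\|^2\le C\sigma^2\Xi$. Therefore, uniformly over all maximizers,
\[
\Gamma=O_{\Pb}\big(n\sigma^2(e^{-cd/\sigma^2}+e^{-cd})+N_2\big).
\]
It follows that $\Gamma/d=o_{\Pb}(m)$ in all cases, and that $\Gamma=o_{\Pb}(m)$ when $\sigma\le1$.

\paragraph{Step 3: From energy to loss.} Let $b$ be the average of $y_k\wh V_k$ over $k\in S$. By (\ref{eq:core}), we have $\sum_{k\in S}\|y_k\wh V_k-b\|^2\le C\Gamma/d=o_{\Pb}(m)$. If $\sigma>1$, the vertices outside $S$ contribute at most $4|S^c|=o(m)$. Suppose $\sigma\le1$. All but at most $N_1+N_2$ vertices $j\notin S$ have a neighbor $k\in S$ of degree at most $10d$, and for these
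\[
\|y_j\wh V_j-b\|^2\le2\|y_j\wh V_j-y_k\wh V_k\|^2+2\|y_k\wh V_k-b\|^2 .
\]
Each $k$ is used at most $10d$ times. So the vertices outside $S$ contribute at most $C\Gamma+4(N_1+N_2)=o_{\Pb}(m)$. \qed

\subsection{Proof of Theorem \ref{thm:fail}}

We drop the common weight from $\cF$, so that an edge $(j,k)$ contributes $\re(\bar Y_{jk}V_j^\He V_k)$. Given the hub vectors, each vertex of degree two and each triangle can be optimized separately.

For two hubs $a,b$ with $V_a^\He V_b=t$, let $F_0(t)$ be the maximal contribution of a vertex of degree two attached to them. Let $F_1(t)$ be the maximal contribution of the nine edges meeting a triangle attached to them. By unitary invariance, these values depend on the hubs only through $t$. They are concave on the unit disk, being partial maxima of linear functions over convex sets of Gram matrices. Taking $V_a=(1,0,\dots)$ and $V_b=(t,\sqrt{1-|t|^2},0,\dots)$ shows that
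\begin{equation}\label{eq:holder}
|F_k(t)-F_k(t')|\le C|t-t'|^{1/2}\sum_e|Y_e|,\qquad k=0,1,
\end{equation}
where the sum is over the edges involved. Let $f_k=\E F_k$. The noise is invariant under complex conjugation, so $f_k(\bar t)=f_k(t)$. By concavity, $f_k(t)\le f_k(\re t)$.

\paragraph{Step 1: Vertices of degree two.} For such a vertex $v$, we have $F_0(t)=\|Y_{av}V_a+Y_{bv}V_b\|$. The variables $Y_\pm=(Y_{av}\pm Y_{bv})/2$ are independent, and $\E|Y_+|^{-1}\le C$ for $\sigma\le1$. By monotone convergence of difference quotients, the left derivative of $f_0$ at $1$ along the real axis is
\[
\E\,\frac{|Y_+|^2-|Y_-|^2}{2|Y_+|}\ge\frac12-C\sigma^2\ge\frac14 .
\]
Since $f_0$ is concave and nonnegative,
\begin{equation}\label{eq:f0}
f_0(t)-t/4\ \text{ is nondecreasing on }[-1,1],\qquad f_0(t)\ge tf_0(1)\ \text{ on }[0,1].
\end{equation}

\paragraph{Step 2: Triangles.} We claim that there is $\beta=e^{-C/\sigma^2}$ such that
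\begin{equation}\label{eq:f1}
f_1(\cos2x)\ge f_1(1)+\beta\sin x-Cx^2,\qquad 0\le x\le\pi/2 .
\end{equation}
When $V_a=V_b=V_o$, the problem is an SDP on four vertices. Its six coefficients are the measurements within the triangle and the three sums $Y_{av}+Y_{bv}$. Choose optimal vectors $V_v$ as measurable functions of these coefficients, and let $\Pi=I-V_oV_o^\He$. Keep the $V_v$ fixed and move the two hubs to $\cos x\,V_o\pm\sin x\,u$, where $u\perp V_o$ is a unit vector. The best choice of $u$ gives
\[
F_1(\cos2x)\ge F_1(1)-(1-\cos x)\sum_v|Y_{av}+Y_{bv}|+\sin x\,\Big\|\sum_v(\bar Y_{av}-\bar Y_{bv})\Pi V_v\Big\| .
\]
The differences $Y_{av}-Y_{bv}$ are centered, mutually independent, and independent of the six coefficients. By Jensen's inequality, the expectation of the last norm is at least $\sigma\,\E\max_v\|\Pi V_v\|$.

To bound this from below, let $B$ be the $4\times2$ matrix with rows $(1,0)$, $(0,1)$, $(1,1)/\sqrt2$ and $(1,i)/\sqrt2$. No vector $Bh$ has all entries of modulus one, since that would force $|h_1|=|h_2|=1$ and $h_1\bar h_2=0$. Let $P$ be the orthogonal projection onto the range of $B$. A feasible $4\times4$ matrix $Z$ satisfies $\Tr(PZ)\le4$, with equality exactly when its range lies in that of $B$, and $BB^\He$ attains equality. Thus, if the six coefficients are the off-diagonal entries of $P$, no maximizer has rank one. By compactness, there is a fixed ball of coefficients around this point on which every maximizer has $\max_v\|\Pi V_v\|\ge c$. The coefficients are independent complex Gaussian variables with bounded means and variances $\sigma^2$ or $2\sigma^2$. They fall in this ball with probability at least $e^{-C/\sigma^2}$, which proves (\ref{eq:f1}).

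\paragraph{Step 3: The preferred angle.} Define $\phi(q)=2f_0(\sqrt q)+f_1(2q-1)$ on $[0,1]$. By (\ref{eq:f0}), $\phi(q)-\frac12\sqrt q$ is concave. So $\phi$ has a unique maximizer $q_*=\cos^2\alpha$ with $\alpha\in[0,\pi/2]$, and
\begin{equation}\label{eq:strong}
\phi(q)\le\phi(q_*)-(q-q_*)^2/16 .
\end{equation}
Taking $q=\cos^2x$ with $x=c\beta$, and using (\ref{eq:f0}) and (\ref{eq:f1}), gives $\phi(q_*)-\phi(1)\ge c\beta^2$. On the other hand, (\ref{eq:holder}) gives $\phi(q_*)-\phi(1)\le C\alpha$. Since $f_1\le9+9\sigma$ and $f_1(1)\ge9$, we also have $0\le\phi(q_*)-\phi(1)\le9\sigma-\frac12(1-\cos\alpha)$. Therefore
\[
e^{-C/\sigma^2}\le\alpha\le C\sqrt\sigma .
\]

For arbitrary hub vectors and $l\in[N]$, put
\[
s_l=\tfrac12\|V_{l-1}+V_{l+1}\|,\quad t_l=\tfrac12\re\big(V_l^\He(V_{l-1}+V_{l+1})\big)\le s_l,\quad \delta_l=V_{l-1}+V_{l+1}-2\cos\alpha\,V_l .
\]
Then $\frac14\|\delta_l\|^2=(s_l-\cos\alpha)^2+2(s_l-t_l)\cos\alpha$. By concavity, (\ref{eq:f0}), (\ref{eq:strong}) and $\cos\alpha\ge\frac12$, the expected value of a cell at position $l$ is at most
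\begin{equation}\label{eq:cell}
2f_0(t_l)+f_1(2s_l^2-1)\le\phi(s_l^2)-\tfrac12(s_l-t_l)\le\phi(q_*)-c\|\delta_l\|^2 .
\end{equation}
The configuration $V_l=(\cos l\alpha,\sin l\alpha,0,\dots)$ has expected cell value $\phi(q_*)$ at every position.

\paragraph{Step 4: The SDP solution.} Choose $N=\lceil\alpha^{-3}\rceil$ and $M=N^{42}$. Then $N\to\infty$ and $\log n\le C/\sigma^2$. Let $\epsilon_l$ be the largest absolute difference, over all hub vectors, between the average value of the $M$ cells at position $l$ and its expectation. The unit disk has an $M^{-1/3}$-net with $O(M^{2/3})$ points. At each point, an average of $M$ copies of $F_k$ has variance $O(1/M)$. Together with (\ref{eq:holder}), this gives $\E\epsilon_l\le CM^{-1/6}$.

Now let $V$ be the Gram vectors of any SDP maximizer. Comparing with the configuration after (\ref{eq:cell}) gives $\sum_l\|\delta_l\|^2\le C\sum_l\epsilon_l$, and the right side has expectation at most $CN^{-6}$. So $\max_l\|\delta_l\|\le N^{-5/2}$ with probability at least $1-C/N$. This has three consequences.
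\begin{itemize}
\item Summing $\delta_l$ over $l$ gives $\|\frac1N\sum_{l=1}^NV_l\|\le C/(N\alpha^2)=o(1)$.
\item Solving the recurrence shows that $V_l$ differs from a vector in the span of $V_0,V_1$ by $\sum_{k=1}^{l-1}\frac{\sin((l-k)\alpha)}{\sin\alpha}\delta_k$. This has norm at most $N^{-1/2}$.
\item We have $t_l\ge\cos\alpha-\|\delta_l\|$, so consecutive hubs are at distance $o(1)$, uniformly in $l$.
\end{itemize}
Compare the optimal vectors of a cell at position $l$ with the choice that puts all five at $V_l$. This bounds the sum of $\|V_j-V_k\|^2$ over the edges of the cell by $o(1)+C\sigma\sum_e|W_e|$. Every vertex of the cell is adjacent to a hub. So, on average over all cell vertices, the squared distance to the corresponding $V_l$ is $o_{\Pb}(1)$. Each position carries the same number of cell vertices, and the hubs are a vanishing fraction of all vertices. The first two consequences therefore give
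\[
\Big\|\frac1n\sum_jV_j\Big\|=o_{\Pb}(1),\qquad \lambda_1(\wh Z)+\lambda_2(\wh Z)=(1-o_{\Pb}(1))\,n,
\]
where $\lambda_1\ge\lambda_2$ are the two largest eigenvalues. The first relation and (\ref{eq:loss1}) show that $\ell(\wh V,z^*)\to2$ in probability. They also give $\one^\T\wh Z\one=o_{\Pb}(n^2)$, and hence $\fnorm{\wh Z-\one\one^\T}\ge(1-o_{\Pb}(1))n$.

Let $u$ be a unit leading eigenvector. We have $\lambda_1\ge(\frac12-o_{\Pb}(1))n$ and $\wh Z\succeq\lambda_1uu^\He$. Thus $|u^\He\one|=o_{\Pb}(\sqrt n)$ and $|u_j|\le\lambda_1^{-1/2}$ for all $j$. The latter implies $u^\He\wh z=\sum_j|u_j|\ge\sqrt{\lambda_1}$. So $\|\wh z-a\one\|\ge\sqrt{\lambda_1}-o_{\Pb}(\sqrt n)$ for all $a\in\mathbb{C}_1$, that is, $\ell(\wh z,z^*)\ge\frac12-o_{\Pb}(1)$.

\paragraph{Step 5: Resistance and minimax risk.} Each edge has resistance $\sigma^2/2$, and consecutive hubs are joined by at least $M$ disjoint paths of length two. Hence $R\le\sigma^2+(N+1)\sigma^2/M\le2\sigma^2$, and $R\log n\le C$.

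For general $z^*$, estimate $z_l^*\bar z_{l+1}^*$ by the phase of the average of $Y_{lv}Y_{v,l+1}$ over $M$ such paths. Its mean squared error is at most $C\sigma^2/M$. Multiplying these estimates along the chain recovers every hub, relative to hub $0$, with mean squared error at most $CN^2\sigma^2/M$. Estimate each remaining vertex from one edge to a hub. The resulting estimator has risk at most $C\sigma^2$. \qed

\end{document}
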